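\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}

\title[Cofinalities of Polish groups]{On the possible cofinalities of Polish groups}
\author{Claude}
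\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E17, 54H11; Secondary: 03E35, 20B30.}
\keywords{Cofinality of a group, Polish group, ample generics, Turing ideal, analytic $P$-ideal, unitary group.}

\begin{document}

\begin{abstract}
We show that $\Sym(\w)$ has the largest cofinality of all uncountable Polish groups: if it is covered by an increasing chain of proper subgroups of regular length $\kappa$, then so is every such group. The maximum is also attained by the unitary group of $\ell_2$. No regular cardinal below the maximum can be ruled out: consistently, with the continuum arbitrarily large, every uncountable regular $\kappa\le\mathfrak c$ is the cofinality of a Polish group with ample generics.
\end{abstract}

\maketitle

\section{Introduction}

Macpherson and Neumann \cite{MN} showed that no countable chain of proper subgroups covers the group $\Sym(\w)$ of all permutations of $\w$. For a group $G$ which is not finitely generated, let $\CF(G)$ be the set of infinite regular cardinals $\kappa$ such that $G$ is the union of an increasing chain $\la G_\alpha:\alpha<\kappa\ra$ of proper subgroups. The least element of $\CF(G)$ is the \emph{cofinality} $\cf(G)$.

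The cardinal $\cf(\Sym(\w))$ has been studied closely. It equals $\mathfrak c$ under Martin's Axiom, is at most $\mathfrak d$, and can be smaller than $\mathfrak b$ \cite{ST94,ST95}. Brendle and Losada \cite{BL} proved that it is at least $\mathfrak g$, and Shelah and Thomas \cite{ShT} investigated the whole set $\CF(\Sym(\w))$. Banakh, Repov\v s and Zdomskyy \cite{BRZ} found an upper bound which is not tied to permutations. Let $\LL$ be an ultrafilter which is not nearly coherent with a $Q$-point, and let $\mathfrak b(\LL)$ be the cofinality of the ultrapower $\w^\w/\LL$. They covered every analytic non-$\sigma$-bounded group by a chain of $\mathfrak b(\LL)$ proper subgroups, which moreover absorbs all $\sigma$-bounded subgroups. By a theorem of Mildenberger and Shelah \cite{MS}, the assumption on $\LL$ cannot be dropped.

For most other Polish groups the available results decide only whether the cofinality is countable. It is uncountable for many automorphism groups \cite{HHLS,KR}, for many products of finite simple groups \cite{SST}, and for the unitary group \cite{RR}. Comparisons of particular automorphism groups with $\Sym(\w)$ are discussed by Thomas \cite{Th96,Th97}. Here we ask which cardinals can be cofinalities of Polish groups at all. The answer involves two kinds of chains of sets of reals.

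A \emph{Turing ideal} is a nonempty subset of $2^\w$ closed under joins and downward closed under Turing reducibility. We write $\w^{\uparrow\w}$ for the set of strictly increasing elements of $\w^\w$.

\begin{definition}
Let $\kappa$ be an uncountable regular cardinal. A \emph{Turing chain} of length $\kappa$ is an increasing $\kappa$-sequence of proper Turing ideals with union $2^\w$. A \emph{growth chain} of length $\kappa$ is an increasing $\kappa$-sequence of non-dominating subsets of $\w^{\uparrow\w}$, each closed under composition, with union $\w^{\uparrow\w}$.
\end{definition}

Our first main result identifies the best possible upper bound and describes it without mentioning groups.

\begin{theorem}\label{max}
The following are equivalent for an infinite regular cardinal $\kappa$.
\begin{itemize}
\item[$(1)$] $\kappa\in\CF(\Sym(\w))$.
\item[$(2)$] $\kappa$ is uncountable, and there is a Turing chain or a growth chain of length~$\kappa$.
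\item[$(3)$] $\kappa\in\CF(G)$ for every uncountable Polish group $G$.
\end{itemize}
In particular, $\cf(G)\le\cf(\Sym(\w))$ for every uncountable Polish group $G$.
\end{theorem}

Thus every upper bound for $\cf(\Sym(\w))$, whether it holds in ZFC or in a particular model, applies to all these groups. For example, the results of \cite{BRZ} and \cite{ST95} give the following.

\begin{corollary}
Every uncountable Polish group has cofinality at most $\cf(\mathfrak d)$. It is consistent that all of them have cofinality less than $\mathfrak b$, and hence less than $\mathfrak b(\LL)$ for every nonprincipal ultrafilter $\LL$.
\end{corollary}

One might now expect $\w$, $\w_1$ and $\cf(\Sym(\w))$ to be the only possible values. Our second main result shows that all regular cardinals up to the bound can occur simultaneously, and that the uncountable ones can occur for close relatives of $\Sym(\w)$.

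A Polish group $G$ has \emph{ample generics} if its diagonal conjugation action on $G^n$ has a comeager orbit for every $n$. This is the hypothesis through which uncountable cofinality is obtained in \cite{HHLS,KR}. All our ideals on countable sets contain the finite sets. For such an ideal $I$, let $S_I$ be the group of permutations whose support belongs to $I$. If $I$ is an analytic $P$-ideal, then $S_I$ carries a Polish group topology (Tsankov \cite[Theorem~5.3]{Ts}). If $I$ also contains an infinite set, then $S_I$ has ample generics (Malicki \cite{Ma}).

\begin{theorem}\label{all}
Let $\lambda$ be an uncountable cardinal with $\lambda^{<\lambda}=\lambda$. There is a ccc forcing extension in which $\mathfrak p=\cf(\Sym(\w))=\mathfrak c=\lambda$ and, for every uncountable regular $\kappa\le\lambda$, there is a tall analytic $P$-ideal $I$ with $\cf(S_I)=\kappa$.
\end{theorem}

The additive group of reals has cofinality $\w$, so we obtain:

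\begin{corollary}
It is consistent, with $\mathfrak c$ arbitrarily large, that the cofinalities of uncountable Polish groups are exactly the infinite regular cardinals $\le\mathfrak c$, and that each uncountable one is realized by a group with ample generics.
\end{corollary}

We know of no earlier model with a Polish group of cofinality strictly between $\w_1$ and $\cf(\Sym(\w))$. Theorem~\ref{all} also shows that the Brendle--Losada inequality does not extend to groups of uncountable cofinality with ample generics, even with $\mathfrak p$ in place of $\mathfrak g$.

The forcing uses localization posets with widely separated parameters, a device due to Kamo and Osuga \cite{KO} and Brendle and Mej\'\i a \cite{BM}. Their preservation theorems produce unbounded families. We need covering chains of proper subideals, which is a stronger requirement. For instance, the ideal of subsets of $\w\times\w$ with finite vertical sections has a $\subset^*$-unbounded family of size $\mathfrak b$. A chain of proper subideals covering it has length at least $\mathfrak g$ by \cite{ShTs}, and $\mathfrak b<\mathfrak g$ is consistent. Moreover, our iteration has to destroy all short Turing chains, so its intermediate models cannot provide the chains we want. The new ingredient is Proposition~\ref{pres}, which imports them from a different forcing extension.

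Finally, the maximum in Theorem~\ref{max} is attained by a classical connected group.

\begin{theorem}\label{unitary}
The unitary group $U(\ell_2)$ is generated, as an abstract group, by the permutation matrices and finitely many other operators. Consequently, $\CF(U(\ell_2))=\CF(\Sym(\w))$ and $\cf(U(\ell_2))=\cf(\Sym(\w))$.
\end{theorem}

This determines the cardinal which Ricard and Rosendal \cite{RR} showed to be uncountable.

We leave open whether the groups in Theorem~\ref{all} can be replaced by closed subgroups of $\Sym(\w)$, and whether Martin's Axiom allows a Polish group of cofinality strictly between $\w_1$ and $\mathfrak c$. The cardinal characteristics used in this paper are defined in \cite{Bl}.

\section{Proofs}

If a chain of uncountable regular length covers a set, then every countable subset lies in one of its members. We shall often delete an initial segment of a chain so that its first member contains a given countable set.

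We begin with the implication $(1)\Rightarrow(2)$ of Theorem~\ref{max}. It uses \cite[Lemma~2.4]{MN}: if $\Omega$ is countable and a subgroup $G$ of $\Sym(\Omega)$ induces all permutations of some infinite coinfinite subset of $\Omega$, then $\Sym(\Omega)$ is generated by $G$ and one more element.

\begin{lemma}\label{sym}
If $\kappa\in\CF(\Sym(\w))$, then there is a Turing chain or a growth chain of length $\kappa$.
\end{lemma}

\begin{proof}
By \cite{MN}, $\kappa$ is uncountable. Let $W$ be the vector space over $\mathbb F_2$ with basis $\{e_n:n\in\w\}$, and let $\la G_\alpha:\alpha<\kappa\ra$ be a chain of proper subgroups covering $\Sym(W^3)$. For an endomorphism $a$ of $W$ and distinct $i,j\in\{1,2,3\}$, let $t_{ij}(a)$ be the permutation of $W^3$ which adds $a(x_j)$ to the coordinate $x_i$. For $f\in\w^\w$ let $\hat f$ be the endomorphism $e_n\mapsto e_{f(n)}$. Put
\[
M_\alpha=\{f\in\w^\w:t_{12}(\hat f)\in G_\alpha\}.
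\]
We may assume that $G_0$ contains the six permutations of the coordinates and that $M_0$ contains all computable functions. Since $[t_{12}(a),t_{23}(b)]=t_{13}(ab)$, each $M_\alpha$ is closed under composition.

Suppose that $M_\alpha=\w^\w$. Let $\pi\in\Sym(\w)$ and $a=\hat\pi$. Interchanging the first two coordinates and then applying $t_{12}(a)t_{21}(a^{-1})t_{12}(a)$ gives the map $(x,y,z)\mapsto(ax,a^{-1}y,z)$. So $G_\alpha$ induces all permutations of $\{(e_n,0,0):n\in\w\}$, and by the quoted lemma some $G_\beta$ is not proper. Hence $M_\alpha\ne\w^\w$ for all $\alpha$.

Fix a computable bijection $(m,n)\mapsto[m,n]$ from $\w^2$ to $\w$. Define $f^+([m,n])=[f(m),n]$ and $N_\alpha=\{f:f^+\in M_\alpha\}$. The sets $N_\alpha$ increase, cover $\w^\w$, contain the computable functions, and are closed under composition. Also $N_\alpha\subset M_\alpha$, since $f$ is a composition of $f^+$ with computable functions. If $f,g\in N_\alpha$ and $h(m)=[f(m),g(m)]$, then $h^+$ factors as
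\begin{align*}
[m,n]&\mapsto[m,[m,n]]\mapsto[f(m),[m,n]]\mapsto[m,[f(m),n]]\\
&\mapsto[g(m),[f(m),n]]\mapsto[h(m),n],
\end{align*}
so $h\in N_\alpha$. It follows that $N_\alpha$ contains $n\mapsto\varphi(n,f(n),g(n))$ whenever $\varphi:\w^3\to\w$ is computable and $f,g\in N_\alpha$.

If no $N_\alpha$ is dominating, then the sets $N_\alpha\cap\w^{\uparrow\w}$ form a growth chain. Otherwise we may assume that $N_0$ is dominating. Adding constants, we see that every function is then bounded everywhere by a member of $N_0$. For $x\in2^\w$ let $\bar x(n)$ be the code of $x\uhr n$, and put $J_\alpha=\{x:\bar x\in N_\alpha\}$. These sets increase and cover $2^\w$.

Let $x,y\in J_\alpha$ and $z\le_T x\oplus y$. Choose $u\in N_0$ such that $u(n)$ exceeds the running time and all oracle queries in the computation of $z\uhr n$. Then $\bar z(n)=\varphi(n,\bar x(u(n)),\bar y(u(n)))$ for a total computable $\varphi$, so $z\in J_\alpha$. Thus $J_\alpha$ is a Turing ideal. Finally, take $f\notin N_\alpha$, let $x$ be the characteristic function of $\{[n,f(n)]:n\in\w\}$, and choose $u\in N_0$ with $u(n)>[n,f(n)]$ for all $n$. The value $f(n)$ can be computed from $n$ and $\bar x(u(n))$, so $x\notin J_\alpha$.
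\end{proof}

The next two lemmas go in the opposite direction. Chains of subgroups were obtained from chains of inner models in \cite{ShT}, and from rates of growth in \cite{ST95,BRZ}; we adapt these ideas.

\begin{lemma}\label{turing}
If there is a Turing chain of length $\kappa$, then $\kappa\in\CF(G)$ for every uncountable Polish group $G$.
\end{lemma}

\begin{proof}
Let $\la J_\alpha:\alpha<\kappa\ra$ be the chain. Fix a base $\{O_i:i\in\w\}$ of $G$ and a topological embedding $e:2^\w\to G$. Put $N(g)=\{i:g\in O_i\}$. We may assume that $J_0$ contains codes for $N(1)$ and for the sets
\begin{align*}
R&=\{(i,j,k):O_iO_j^{-1}\subset O_k\},\\
R'&=\{(i,n,\varepsilon):x(n)=\varepsilon\text{ whenever }e(x)\in O_i\}.
\end{align*}
Let $G_\alpha$ consist of all $g$ such that $N(g)$ is computably enumerable relative to a member of $J_\alpha$. These sets increase and cover $G$. They are subgroups, because $k\in N(gh^{-1})$ if and only if $(i,j,k)\in R$ for some $i\in N(g)$ and $j\in N(h)$. Similarly, $x(n)=\varepsilon$ if and only if $(i,n,\varepsilon)\in R'$ for some $i\in N(e(x))$. Hence $e(x)\in G_\alpha$ implies $x\in J_\alpha$, and $G_\alpha$ is proper.
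\end{proof}

\begin{lemma}\label{growth}
If there is a growth chain of length $\kappa$, then $\kappa\in\CF(G)$ for every Polish group $G$ which is not locally compact.
\end{lemma}

\begin{proof}
Let $\la F_\alpha:\alpha<\kappa\ra$ be the chain, with the successor function in $F_0$. Choose finite sets $D_n\ni1$ with dense union such that $D_nD_n\subset D_{n+1}$. Choose a base $\{V_n:n\in\w\}$ of symmetric open neighborhoods of $1$ such that $V_{n+1}^2\subset V_n$ and $V_{n+1}D_n\subset D_nV_n$. Put $|g|_n=\min\{m:g\in D_mV_n\}$, which is nondecreasing in $n$. Say that $u$ \emph{bounds} $g$ if $|g|_n\le u(n)$ for all $n$.

Suppose that $u\in\w^{\uparrow\w}$ bounds $g$ and $g'$. For $m=u(n+1)$ we have
\[
gg'\in D_{u(m+1)}V_{m+1}D_mV_{n+1}\subset D_{u(m+1)}D_mV_mV_{n+1}\subset D_{u(m+1)+1}V_n .
\]
So $n\mapsto u(u(n+1)+1)+1$ bounds $gg'$. Any two members of $F_\alpha$ lie below their composition. Therefore the set $G_\alpha$ of all $g$ such that $g$ and $g^{-1}$ are bounded by members of $F_\alpha$ is a subgroup. These subgroups increase and cover $G$. To see that they are proper it suffices, given $h\in\w^{\uparrow\w}$, to find $g_0,g_1\in G$ such that every $u\in\w^{\uparrow\w}$ bounding both satisfies $h\le^*u$.

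Let $O\subset G$ be nonempty and open. Some function $|\cdot|_n$ is unbounded on $O$. Otherwise a symmetric neighborhood of $1$ would be totally bounded in the left uniformity, hence also in the right and two-sided uniformities. The last of these is complete, so $G$ would be locally compact. Next, if $|g|_n>m$, then $|\cdot|_{n+1}>m$ throughout $gV_{n+1}$. Thus all sufficiently large $n$ are \emph{good} for $O$: for every $m$ there is a nonempty open subset of $O$ on which $|\cdot|_n>m$.

Fix a complete compatible metric. Starting with $O_0=O_1=G$, choose recursively numbers $n_0<n_1<\cdots$ and nonempty open sets $O_k$ such that $n_k$ is good for $O_k$, $\overline{O_{k+2}}\subset O_k$, $O_{k+2}$ has diameter less than $2^{-k}$, and $|\cdot|_{n_k}>h(n_{k+1})$ on $O_{k+2}$. Take $g_i\in\bigcap_kO_{2k+i}$ for $i<2$. If $u\in\w^{\uparrow\w}$ bounds both elements, then $u(n_k)>h(n_{k+1})$ for every $k$, and so $u(n)>h(n)$ for $n\ge n_0$.
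\end{proof}

Rates of growth give no information on locally compact groups. For these we use a dimension, modeled on the coarse pseudofinite dimension of \cite{Hr}.

\begin{lemma}\label{lc}
If $G$ is an uncountable locally compact Polish group, then $\CF(G)$ contains every uncountable regular $\kappa\le\mathfrak c$.
\end{lemma}

\begin{proof}
Chains can be pulled back from quotients. Chains of length $\kappa$ can also be transferred from a subgroup $H$ of countable index. Indeed, let $t_0=1,t_1,\dots$ represent the left cosets of $H$, and write $gt_i=t_{g\cdot i}\,h(g,i)$ with $h(g,i)\in H$. Then $h(gg',i)=h(g,g'\cdot i)h(g',i)$, and $h(g,0)=g$ for $g\in H$. If $\la H_\alpha:\alpha<\kappa\ra$ is a chain of proper subgroups covering $H$, it follows that the sets $\{g:h(g,i)\in H_\alpha\text{ for all }i\}$ form such a chain for $G$. So we may pass to open subgroups and to quotients.

Suppose that $G$ is not totally disconnected. By the Gleason--Yamabe theorem (see \cite{Tao}), some open subgroup has Lie quotients by arbitrarily small compact normal subgroups. This reduces the problem to a nontrivial connected Lie group. Such a group either is abelian, and hence linear, or has a nontrivial adjoint representation. We are thus reduced to a group $G\le GL_m(\mathbb C)$ of cardinality $\mathfrak c$. The field generated by the entries of its elements has transcendence degree $\mathfrak c$. Split a transcendence basis into $\kappa$ nonempty pieces, and let $K_\alpha$ be the algebraic closure of the field generated by the first $\alpha$ pieces. The groups $G\cap GL_m(K_\alpha)$ are as required.

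If $G$ is totally disconnected, van Dantzig's theorem lets us assume that it is infinite and profinite. Choose continuous finite quotients $Q_n$, $n\ge1$, with $l_n=\log_2|Q_n|\ge n^2$. Identify $Q_n$ with an initial segment of $\w$, let $z_n$ be its multiplication table, and write $x_n$ for the image in $Q_n$ of $x\in G$. Let $\KC(\cdot\mid\cdot)$ denote conditional Kolmogorov complexity, and fix a nonprincipal ultrafilter $\U$ on $\w$. For $x\in G$ and $Y\subset G$ put
\[
\delta(x/Y)=\inf_{\vec y}\ \lim_{n\to\U}\frac{\KC(x_n\mid\vec y_n,z_n)}{l_n}\in[0,1],
\]
where $\vec y$ ranges over finite tuples from $Y$. This number does not increase when $Y$ grows, and it is $0$ if $x$ lies in the subgroup generated by $Y$. The Kolmogorov--Levin theorem (see \cite{SUV}) says that
\[
\KC(s,t\mid z)=\KC(s\mid z)+\KC(t\mid s,z)+O(\log l)
\]
for strings $s,t$ of length at most $l$, uniformly in $z$. Applying it in both orders and passing to the limits, we get
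\begin{equation}\label{exch}
\delta(x/Y)+\delta(a/Y\cup\{x\})=\delta(a/Y)+\delta(x/Y\cup\{a\}).
\end{equation}

For fixed $\vec y$, the set of $x$ with $\KC(x_n\mid\vec y_n,z_n)<l_n-n$ has Haar measure at most $2^{1-n}$. Hence $\delta(x/\{y^1,\dots,y^k\})=1$ for almost all $(x,y^1,\dots,y^k)\in G^{k+1}$. By Mycielski's theorem \cite{My}, given countably many null relations on an atomless standard probability space, there is a set of size $\mathfrak c$ no tuple of distinct elements of which satisfies any of them. So there are $a_\alpha\in G$, $\alpha<\kappa$, with $\delta(a_\alpha/\{a_\beta:\beta<\alpha\})=1$.

Consider the increasing sequences $\la Y_\alpha:\alpha<\kappa\ra$ of subsets of $G$ such that $a_\alpha\in Y_{\alpha+1}$ and $\delta(a_\alpha/Y_\alpha)=1$ for all $\alpha$. The last condition has finite character, so Zorn's lemma gives a sequence which is maximal under coordinatewise inclusion. Let $x\in G$. Since $\cf(\kappa)>\w$, the nonincreasing sequence $\delta(x/Y_\alpha)$ is constant from some $\beta$ on. For $\alpha\ge\beta$ we then have $\delta(x/Y_\alpha\cup\{a_\alpha\})=\delta(x/Y_\alpha)$, and (\ref{exch}) yields $\delta(a_\alpha/Y_\alpha\cup\{x\})=1$. By maximality, $x\in Y_\beta$. Therefore the subgroups generated by the sets $Y_\alpha$ cover $G$, and the $\alpha$th one omits $a_\alpha$.
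\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
Lemma~\ref{sym} gives $(1)\Rightarrow(2)$. A cardinal as in $(2)$ is at most $\mathfrak c$, so Lemmas~\ref{turing}--\ref{lc} give $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}

We turn to Theorem~\ref{all}. Define
\[
v_0=2,\qquad b_n=2^{v_n},\qquad v_{n+1}=\prod_{m\le n}2^{2^{b_m}} .
\]
Then $nb_n\le v_{n+1}$ and $v_n=b_n^{o(1)}$. Fix pairwise disjoint sets $B_n$ of size $b_n$. For infinite $A\subset\w$ put $B_A=\bigcup_{n\in A}B_n$ and
\[
I_A=\Big\{X\subset B_A:\lim_{n\to\infty}\frac{\log(1+|X\cap B_n|)}{\log b_n}=0\Big\}.
\]
The supremum of the displayed fractions is a lower semicontinuous submeasure, and $I_A$ is its exhaustive ideal. So $I_A$ is an analytic $P$-ideal. It contains every \emph{selector} for $A$, by which we mean a subset of $B_A$ with exactly one point in each $B_n$, $n\in A$. In particular, it is tall.

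\begin{lemma}\label{groups}
Let $I$ be a tall ideal on a countable set, and let $\kappa\le\cf(\Sym(\w))$ be uncountable and regular. Assume that
\begin{itemize}
\item[$(i)$] every subfamily of $I$ of size less than $\kappa$ has a $\subset^*$-upper bound in $I$;
\item[$(ii)$] $I$ is the union of an increasing $\kappa$-sequence of proper subideals.
\end{itemize}
Then $\cf(S_I)=\kappa$.
\end{lemma}

\begin{proof}
Every infinite set is the support of a permutation, so $(ii)$ gives $\kappa\in\CF(S_I)$. Suppose that $\nu<\kappa$ is infinite and regular, and that a chain $\la G_\beta:\beta<\nu\ra$ of proper subgroups covers $S_I$. Since $\nu<\cf(\Sym(\w))$, for each $X\in I$ the group $\Sym(X)$ of permutations supported in $X$ lies in some $G_\beta$.

The finitary permutations also lie in some $G_\beta$. Otherwise $\nu=\w$ and, for a fixed point $s$, there is an infinite set $Z$ such that each $G_\beta$ contains only finitely many of the transpositions $(s\ i)$, $i\in Z$. Take an infinite $X\subset Z$ in $I$. Then no $G_\beta$ contains $\Sym(X\cup\{s\})$, which is impossible.

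Choose $\pi_\beta\in S_I\setminus G_\beta$ for $\beta<\nu$, and let $Y\in I$ almost contain all their supports. Each $\pi_\beta$ is the product of an element of $\Sym(Y)$ and a finitary permutation. Hence a single $G_\gamma$ contains all of them, a contradiction.
\end{proof}

Condition $(i)$ will be forced by the following posets. For $D\subset\w$ let $\bL(D)$ consist of all functions $T$ on $\w$ such that
\[
T(n)\subset\mathcal P(B_n),\qquad|T(n)|\le v_n,\qquad T(n)=\emptyset\text{ for }n\notin D,
\]
and the \emph{width} $\sup_n|T(n)|$ is finite. Stronger conditions are pointwise larger. Finitely many conditions have a common extension exactly when their pointwise union is a condition. If $v_n\ge2k$, then any two conditions of width at most $k$ which agree below $n$ are compatible. So $\bL(D)$ is $\sigma$-linked. Its underlying set, order and incompatibility relation are Borel. A subposet is called \emph{closed} if it contains the empty condition and all finite unions of its members which belong to $\bL(D)$. Closed subposets are also $\sigma$-linked.

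Call $S\subset B_\w$ \emph{narrow} if there is $k\in\w$ such that $|S\cap B_n|\le v_n^k\sqrt{b_n}$ for all $n$. The narrow sets form an ideal. A selector \emph{escapes} a model $M$ if it is contained in no narrow set from $M$. A narrow set includes only finitely many $B_n$, so a selector which is Cohen generic over $M$ escapes $M$.

Fix an infinite $A\subset\w$. Let $\bR_\xi$ be the finite support iteration of length $\xi$ of $\bL(\w\setminus A)$, and let $\bR_\xi^M$ be this iteration as computed in $M$. The next lemma, proved in the Appendix, is of a standard type.

\begin{lemma}\label{escape}
Let $M\subset N$ be transitive models of ZFC with $A,\xi\in M$, and let $H$ be $\bR^N_\xi$-generic over $N$. Then $H\cap\bR_\xi^M$ is generic over $M$. If a selector $c\in N$ for $A$ escapes $M$, then it escapes $M[H\cap\bR^M_\xi]$.
\end{lemma}

We can now prove the preservation result which provides condition $(ii)$. No definability is assumed of the iterands.

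\begin{proposition}\label{pres}
Let $V$ be obtained by adding $\lambda$ Cohen reals to a model $V_0$. Let $A\in V_0$ be an infinite subset of $\w$, and let $\kappa\le\lambda$ be uncountable and regular. In $V$, let $\bP$ be the limit of a finite support iteration $\la\bP_\xi,\dot\bQ_\xi:\xi<\lambda\ra$ of ccc posets in which every $\xi$ is of one of the following types.
\begin{itemize}
\item[$(a)$] For some $\mu_\xi<\kappa$, $\dot\bQ_\xi$ is forced to be a union of centered sets $\dot\bQ_{\xi,i}$, $i<\mu_\xi$.
\item[$(b)$] For some $D_\xi\subset\w$ in $V$ with $D_\xi\cap A$ finite, $\dot\bQ_\xi$ is forced to be a closed subposet of $\bL(D_\xi)$.
\end{itemize}
Then $\bP$ forces that $I_A$ is the union of an increasing $\kappa$-sequence of proper subideals.
\end{proposition}

\begin{proof}
Write $V=V_0[C]$, where $C$ is the sequence of Cohen reals. For $\alpha<\kappa$ regard its $\alpha$th term as a Cohen generic selector $c_\alpha$ for $A$. We use the auxiliary forcing
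\[
\bE=\mathrm{Col}(\w,{<}\kappa)*\dot\bR_\lambda
\]
over $V$. It has the $\kappa$-chain condition. We denote its generic filter by $K*H$, the part of $H$ below $\xi$ by $H_\xi$, and the filter added by $H$ at stage $\xi$ by $H(\xi)$.

\begin{claim}\label{models}
In $V[K][H]$ there is an increasing sequence of inner models $\la N_\alpha:\alpha<\kappa\ra$ such that $c_\alpha$ escapes $N_\alpha$ and every real belongs to some $N_\alpha$.
\end{claim}

\begin{proof}
Let $W_\alpha=V_0[C\uhr(\lambda\setminus[\alpha,\kappa))][K\uhr\alpha]$ and $N_\alpha=W_\alpha[H\cap\bR_\lambda^{W_\alpha}]$. By the product lemma, $c_\alpha$ is Cohen generic over $W_\alpha$. By Lemma~\ref{escape}, it escapes $N_\alpha$.

The product adding $C$ and $K$ has finite conditions and the $\kappa$-chain condition. So every countable sequence of ordinals in $V[K]$ lies in some $W_\alpha$. Use nice names for the coordinates of conditions in $\bR_\lambda$. Since antichains are countable, induction on $\xi$ shows that every condition of $\bR_\xi^{V[K]}$, and every nice name for a real in this forcing, is coded by a countable sequence of ordinals, and is a condition or a name of $\bR_\xi^{W_\alpha}$ for all large $\alpha$. Hence every real of $V[K][H]$ lies in some $N_\alpha$.
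\end{proof}

Let $\bB_\xi$ be the completion of $\bP_\xi$ in $V$, regarded as a subalgebra of $\bB=\bB_\lambda$. In extensions of $V$ we treat these simply as Boolean algebras. The ultrafilters in the next claim need not be generic.

\begin{claim}\label{ultra}
There are $\bE$-names $\dot\U^j$, $j\in\w$, for ultrafilters on $\bB$ such that for every nonzero $b\in\bB$ some condition of $\bE$ forces $b\in\bigcup_j\dot\U^j$.
\end{claim}

\begin{proof}
Fix one type for each $\xi$. Call $p\in\bP$ \emph{determined} if the following holds for every $\xi\in\operatorname{dom}p$. In type $(a)$, $p\uhr\xi$ forces $p(\xi)\in\dot\bQ_{\xi,i}$ for some specific $i$; the least such $i$ is the \emph{label} of $p$ at $\xi$. In type $(b)$, $p\uhr\xi$ decides the width of $p(\xi)$ and the restriction $p(\xi)\uhr(D_\xi\cap A)$; this restriction is the label of $p$ at $\xi$. The determined conditions are dense. This follows by induction on the length: first decide the information about the last coordinate, then strengthen the preceding part to a determined condition.

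Work in $V[K]$. The set of possible labels at each $\xi$ is now countable, and $|\lambda|\le2^{\aleph_0}$. A product of at most continuum many countable discrete spaces is separable. So there are functions $\tau_j$, $j\in\w$, each assigning a label to every $\xi<\lambda$, such that every finite assignment of labels is contained in one of them.

Fix $\tau=\tau_j$. By recursion on $\xi\le\lambda$ we choose $\bR_\xi$-names for ultrafilters $\U_\xi$ on $\bB_\xi$ which increase with $\xi$. The initial step is trivial, and at limits we extend the union of the earlier ultrafilters. Suppose that $\U_\xi\in V[K][H_\xi]$ is given. Consider a determined $p$ with $\max\operatorname{dom}p=\xi$ and $p\uhr\xi\in\U_\xi$. If $\xi$ has type $(b)$, let $T_p(n)$ be the unique $t$ such that the Boolean value of ``$p(\xi)(n)=t$'' belongs to $\U_\xi$. It exists because there are only finitely many candidates. Then $T_p$ is a condition of $\bL(D_\xi)$ in $V[K][H_\xi]$. Replacing its values on $A$ by $\emptyset$, we obtain a condition $T_p^-\in\bL(\w\setminus A)$. We say that such a $p$ is \emph{accepted} if its label at $\xi$ is $\tau(\xi)$ and, in type $(b)$, also $T_p^-\in H(\xi)$.

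We check that $\U_\xi$ and the accepted conditions generate a proper filter on $\bB_{\xi+1}$. Let $b\in\U_\xi$ and let $p_1,\dots,p_m$ be accepted. We may assume that $b\le p_i\uhr\xi$ for all $i$. In type $(a)$, $b$ forces that all $p_i(\xi)$ lie in one centered set. In type $(b)$, we have
\[
|T_{p_1}(n)\cup\dots\cup T_{p_m}(n)|\le v_n\quad\text{for every }n.
\]
For $n\notin A$ this holds because $H(\xi)$ is a filter, and for $n\in A$ it holds because the sets $T_{p_i}(n)$ coincide. Choose $n_0$ such that $v_{n_0}$ is at least the sum of the decided widths of the $p_i(\xi)$. Intersecting $b$ with finitely many members of $\U_\xi$, we may assume that it forces $p_i(\xi)\uhr n_0=T_{p_i}\uhr n_0$ for all $i$. Then $b$ forces that the union of the $p_i(\xi)$ belongs to $\bL(D_\xi)$, and hence to $\dot\bQ_\xi$. So in both types $b\wedge p_1\wedge\dots\wedge p_m\ne0$. Let $\U_{\xi+1}\in V[K][H_{\xi+1}]$ be an ultrafilter extending this filter. At the end of the recursion put $\U^j=\U_\lambda$.

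Given a nonzero $b\in\bB$, take a determined $p\le b$ and $j$ such that $\tau_j$ agrees with all labels of $p$. We find $r\in\bR_\lambda$ forcing $p\in\dot\U^j$ by induction along the finite set $\operatorname{dom}p$. Suppose that $\xi\in\operatorname{dom}p$ and that $r\in\bR_\xi$ forces $p\uhr\xi\in\dot\U_\xi$. In type $(a)$, $r$ already forces that $p\uhr(\xi+1)$ is accepted. In type $(b)$, this is forced once we append to $r$, at coordinate $\xi$, a name for $T^-_{p\uhr(\xi+1)}$.
\end{proof}

Return to $V$. Let $\mathcal S$ be the set of nice $\bP$-names $\dot S$ for subsets of $B_A$ which are forced to satisfy $|\dot S\cap B_n|\le\sqrt{b_n}$ for all $n$. For an ultrafilter $\U$ on $\bB$, let $\dot S/\U$ be the set of all $i$ such that the Boolean value of ``$i\in\dot S$'' belongs to $\U$. This set satisfies the same bounds, so it is narrow. Put
\[
\mathcal S_\alpha=\{\dot S\in\mathcal S:\ \Vdash_{\bE}\ \dot S/\dot\U^j\in N_\alpha\text{ for all }j\in\w\}.
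\]
These sets increase. They cover $\mathcal S$ by Claim~\ref{models} and the $\kappa$-chain condition of $\bE$.

In a $\bP$-generic extension of $V$, let $J_\alpha$ consist of those $X\in I_A$ which are almost contained in a finite union of interpretations of names from $\mathcal S_\alpha$. The ideals $J_\alpha$ increase. They cover $I_A$, because every member of $I_A$ has a name in $\mathcal S$ after finitely many points are removed.

It remains to show that $c_\alpha\notin J_\alpha$. Otherwise there are a finite set $F$, names $\dot S_1,\dots,\dot S_m\in\mathcal S_\alpha$, and a nonzero $b\in\bB$ forcing $c_\alpha\subset F\cup\dot S_1\cup\dots\cup\dot S_m$. By Claim~\ref{ultra}, there is an $\bE$-generic extension of $V$ in which $b\in\U^j$ for some $j$. For each $i\in c_\alpha\setminus F$, the element $b$ lies below the join of the finitely many Boolean values of ``$i\in\dot S_k$''. One of these therefore belongs to $\U^j$. Thus
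\[
c_\alpha\subset F\cup(\dot S_1/\U^j)\cup\dots\cup(\dot S_m/\U^j).
\]
The right-hand side is a narrow set in $N_\alpha$, contrary to Claim~\ref{models}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Add $\lambda$ Cohen reals and call the resulting model $V_0$. In $V_0$ choose pairwise almost disjoint infinite sets $A_\kappa\subset\w$, indexed by the uncountable regular $\kappa\le\lambda$. Add another $\lambda$ Cohen reals to obtain $V$. We still have $\lambda^{<\lambda}=\lambda$.

Let $A\subset\w$ be infinite and let $\X$ be a family of subsets of $B_A$. For $X\in\X$ and $m\in\w$ put $T_{X,m}(n)=\{X\cap B_n\}$ if $n\in A\setminus m$, and $T_{X,m}(n)=\emptyset$ otherwise. Let $\bL(A,\X)$ consist of those finite unions of the $T_{X,m}$ which belong to $\bL(A)$. It is a closed subposet of size at most $|\X|+\aleph_0$. A condition of width less than $v_m$ is compatible with $T_{X,m}$. Hence the union $\Phi$ of a generic filter satisfies $|\Phi(n)|\le v_n$ for all $n$, and
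\begin{equation}\label{loc}
X\cap B_n\in\Phi(n)\quad\text{for every $X\in\X$ and all but finitely many $n\in A$.}
\end{equation}

Over $V$ perform a finite support iteration of length $\lambda$. Each iterand is either a $\sigma$-centered poset of size less than $\lambda$, or a poset $\bL(A_\kappa,\X)$ with $\X$ given by a sequence of $\mu<\kappa$ names. The alternative, and the cardinals $\kappa$ and $\mu$, are fixed in $V$ for each stage. By the usual bookkeeping, the final model satisfies $\mathfrak c=\lambda$ and Martin's Axiom for $\sigma$-centered posets, and for every $\kappa$ and every $\X\subset I_{A_\kappa}$ of size less than $\kappa$ in that model, $\bL(A_\kappa,\X)$ has been used at some stage. In particular $\mathfrak p=\mathfrak b=\lambda$. Since $\mathfrak p\le\mathfrak g\le\cf(\Sym(\w))$ by \cite{BL}, we also have $\cf(\Sym(\w))=\lambda$.

Fix $\kappa$ and put $A=A_\kappa$. We verify the hypotheses of Lemma~\ref{groups} for $I_A$. Let $\X\subset I_A$ have size less than $\kappa$, and take $\Phi$ as in (\ref{loc}). Since $|\X|<\mathfrak b$, there is a sequence $\varepsilon_n\to0$ such that each $X\in\X$ satisfies $|X\cap B_n|\le b_n^{\varepsilon_n}$ for all but finitely many $n$. The set
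\[
Y=\bigcup_{n\in A}\bigcup\{Z\in\Phi(n):|Z|\le b_n^{\varepsilon_n}\}
\]
almost contains every member of $\X$. It belongs to $I_A$, as $|Y\cap B_n|\le v_nb_n^{\varepsilon_n}=b_n^{o(1)}$. This proves $(i)$.

The $\sigma$-centered iterands and the iterands $\bL(A_\kappa,\X)$ have type $(a)$ in Proposition~\ref{pres}. The iterands $\bL(A_{\kappa'},\X)$ with $\kappa'\ne\kappa$ have type $(b)$. That proposition gives $(ii)$, and so $\cf(S_{I_A})=\kappa$.
\end{proof}

The last proof borrows two devices from quantum algorithms: the realization of a linear combination of unitaries as a corner of a single unitary, and oblivious amplitude amplification (see \cite{BCCKS}). The subsequent use of commutators follows \cite{MN}.

\begin{proof}[Proof of Theorem~\ref{unitary}]
Let $\Omega$ be countably infinite and $\mathcal H=\ell_2(\Omega)$. Choose countable dense subgroups $\Delta_n$ of $U(n)$. For $X\subset\Omega$, call a unitary on $\ell_2(X)$ \emph{elementary} if it is block diagonal with respect to a partition of $X$ into enumerated finite sets, with all blocks in $\bigcup_n\Delta_n$. Call it \emph{universal} if, in addition, every member of $\bigcup_n\Delta_n$ occurs as a block infinitely often. Any two universal unitaries on $\mathcal H$ are conjugate by a permutation matrix.

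Let $L$ be generated by the permutation matrices and one universal unitary. We shall enlarge $L$ by finitely many further generators. Fix an infinite coinfinite $X\subset\Omega$ and a universal $w$ on $\ell_2(\Omega\setminus X)$. For every elementary $d$ on $\ell_2(X)$ we have
\begin{equation}\label{elem}
d\oplus1=(d\oplus w)(1\oplus w)^{-1}\in L .
\end{equation}

We claim that there are positive numbers $t_k$ with sum $1$ such that every operator on $\ell_2$ of norm at most $1/6$ equals $\sum_kt_kd_k$ for some elementary $d_k$. Let $\|a\|\le1$. Choose successively intervals $P_0,P_1,\dots$ partitioning $\w$ such that, for the corresponding projections $p_k$ and for $q_k=p_0+\dots+p_k$, both $\|(1-q_{k+1})ap_k\|$ and $\|p_ka(1-q_{k+1})\|$ are less than $2^{-k-4}$. Then $a$ is within $1/4$ of its tridiagonal part $\sum_{|k-l|\le1}p_kap_l$. This part equals $a_0+a_1-a_2$, where $a_0,a_1,a_2$ are the block diagonal parts of $a$ for the partitions
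\[
\{P_{2k}\cup P_{2k+1}:k\in\w\},\quad\{P_0\}\cup\{P_{2k+1}\cup P_{2k+2}:k\in\w\},\quad\{P_k:k\in\w\}.
\]
A finite-dimensional contraction is the average of two unitaries. Approximating these blockwise, we find elementary $d_1,\dots,d_6$ with $\|a-\frac12\sum_{i}d_i\|\le\frac12$. Repeating this with twice the remainder, and so on, we obtain $a=\sum_{m\ge0}2^{-m-1}\sum_{i=1}^6d_{m,i}$. Division by $6$ proves the claim.

Identify $\ell_2(X)$ with $\bigoplus_{k\in\w}\ell_2$ by a bijection between $X$ and $\w\times\w$. Define an isometry $j:\ell_2\to\mathcal H$ by $j\zeta=(\sqrt{t_k}\,\zeta)_k$, let $E$ be its range, and add the reflection $r=1-2jj^*$ to $L$. Put $\theta=\pi/26$, so that $\sin\theta<1/6$. Let $u\in U(\ell_2)$. By the claim and (\ref{elem}), there is $d\in L$ with $j^*dj=(\sin\theta)u$.

For a unit vector $\zeta$ put $x=j\zeta$ and $y=ju\zeta$. There are unit vectors $x',y'\perp E$ such that
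\[
dx=(\sin\theta)y+(\cos\theta)y',\qquad d^*y=(\sin\theta)x+(\cos\theta)x'.
\]
It follows that $dx'=(\cos\theta)y-(\sin\theta)y'$. On the real plane spanned by $y$ and $y'$, the operator $r$ is the reflection in the line through $y'$, and $-drd^*$ is the reflection in the line through $dx$. So $-drd^*r$ rotates this plane by $2\theta$, from $y'$ towards $y$. Since $13\theta=\pi/2$, we get $(drd^*r)^6dx=y$. Thus $(drd^*r)^6dj=ju$, and every unitary operator on $E$ is the restriction of an element of $L$.

Write $E=\mathcal H_1\oplus\mathcal H_2$ and $\mathcal H_3=E^\perp$, with all three spaces infinite-dimensional. Add to $L$ a unitary which interchanges $\mathcal H_2$ and $\mathcal H_3$ and is the identity on $\mathcal H_1$. For any unitaries $u,v$ on $\mathcal H_1$, the group $L$ now has elements of the forms $u\oplus1\oplus u'$ and $v\oplus v'\oplus1$. Hence it contains $[u,v]\oplus1\oplus1$. For a closed subspace $F$ let $U(F)$ be the group of unitaries fixing $F^\perp$ pointwise. Decompose $\mathcal H_1$ into a $\mathbb Z$-indexed sum of infinite-dimensional spaces, and let $F_0$ be the summand with index $0$. Every $u\in U(F_0)$ is a commutator of the shift with the operator acting as $u$ on the summands with nonnegative index and trivially on the others. So $U(F_0)\subset L$. After adding two conjugating operators, $L$ contains $U(\mathcal H_1\oplus\mathcal H_2)$ and $U(\mathcal H_2\oplus\mathcal H_3)$.

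These two groups generate $U(\mathcal H)$. Indeed, by the spectral theorem every unitary has a reducing subspace of infinite dimension and codimension. So it suffices to show that $U(F^\perp)\subset L$ whenever $F$ is infinite-dimensional. Choose recursively orthonormal sequences $(f_k)$ in $F$ and $(e_k)$ in $\mathcal H_1\oplus\mathcal H_2$ with $e_k\perp f_l$ for all $k,l$. Some $g_1\in U(\mathcal H_1\oplus\mathcal H_2)$ maps the closed span of the $e_{2k}$ onto $\mathcal H_1$. Then all $g_1f_l$ lie in $\mathcal H_2\oplus\mathcal H_3$, and some $g_2\in U(\mathcal H_2\oplus\mathcal H_3)$ maps the closed span of the $g_1f_{2l}$ onto $\mathcal H_3$. Hence $g_2g_1$ conjugates $U(F^\perp)$ into $U(\mathcal H_1\oplus\mathcal H_2)$. This proves the first assertion.

It follows that no member of a chain of proper subgroups covering $U(\ell_2)$ contains all permutation matrices. Therefore $\CF(U(\ell_2))\subset\CF(\Sym(\w))$. The reverse inclusion holds by Theorem~\ref{max}, since $U(\ell_2)$ is Polish in the strong operator topology.
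\end{proof}

\section{Appendix}

Lemma~\ref{escape} combines the preservation argument for parallel iterations \cite{BS,Me} with the linkedness computation of \cite{KO,BM}. Since our parameters differ from those in the literature, we give the details.

We use the following basic fact about Souslin ccc forcing \cite{JS}. If $M\subset N$ are transitive models of ZFC, then a finite support iteration of such a forcing computed in $M$ is a suborder of the iteration computed in $N$, incompatibility is preserved, and maximal antichains from $M$ remain maximal. Thus a generic filter over $N$ restricts to a generic filter over $M$, and the same is true of the filters added at each stage. This gives the first assertion of the lemma.

\begin{proof}[Proof of Lemma~\ref{escape}]
We prove the second assertion by induction on $\xi$. Write $c(n)$ for the point of $c$ in $B_n$. Every narrow set in a generic extension has a name $\dot S$ which is forced, for a fixed $k$, to satisfy
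\begin{equation}\label{nar}
|\dot S\cap B_n|\le v_n^k\sqrt{b_n}\quad\text{for all }n.
\end{equation}

For the successor step it is enough to treat the single poset $\bL=\bL(\w\setminus A)$. Suppose that $\dot S\in M$ is an $\bL^M$-name satisfying (\ref{nar}), and that $T\in\bL^N$ forces $c\subset\dot S$. In $M$ define $S^*\subset B_A$ as follows: for $n\in A$, a point $i\in B_n$ belongs to $S^*$ if some condition of width at most $n$ forces $i\in\dot S$.

Fix $n\in A$ and choose one such condition for each point of $S^*\cap B_n$. Divide these conditions into classes according to their restrictions to $n$. There are at most $\prod_{m<n}2^{2^{b_m}}\le v_n$ classes. The union of each class is a condition: its members agree below $n$, they are empty at $n$ because $n\in A$, and above $n$ the values of the union have size at most $nb_n\le v_{n+1}$. By (\ref{nar}), each class accounts for at most $v_n^k\sqrt{b_n}$ points. Hence $|S^*\cap B_n|\le v_n^{k+1}\sqrt{b_n}$, and $S^*$ is narrow.

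Now let $n\in A$ be at least the width of $T$. In $M$ take an antichain $Z$ which is maximal among antichains of conditions forcing $c(n)\notin\dot S$. The condition $T$ is incompatible with every member of $Z$. Since $Z$ is countable, the existence of a condition of width at most $n$ with this property is a $\Sigma^1_1$ statement with parameters in $M$. So there is such a condition in $M$, and it forces $c(n)\in\dot S$. Therefore $c\subset^*S^*$, which contradicts the assumption that $c$ escapes $M$.

Let $\xi$ be a limit ordinal. Suppose that $\dot S\in M$ is an $\bR^M_\xi$-name satisfying (\ref{nar}), and that $r\in\bR^N_\xi$ forces $c\subset\dot S$. Choose $\eta<\xi$ with $r\in\bR^N_\eta$, and a generic filter $H_\eta\ni r$ over $N$. In $M[H_\eta\cap\bR_\eta^M]$ choose for each $n$ a condition $s_n\in\bR^M_\xi$ which decides $\dot S\cap B_n$ and satisfies $s_n\uhr\eta\in H_\eta$. The union $S'$ of the decided values is a narrow set in that model. Every $s_n$ is compatible with $r$, so $c\subset S'$. This contradicts the induction hypothesis for $\eta$.
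\end{proof}

\end{document}
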